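\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gB}{\mathring{g}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^2}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GTr}{\slashed{G}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: #2.}}
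\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{A global nonlinear radiation gauge for near Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, B\"ackdahl, Blue and Ma introduced a nonlinear radiation gauge for metrics close to Kerr and showed that it can be imposed on bounded regions. We show that it can be imposed by a single diffeomorphism on a region extending from the black hole interior to timelike, null and spacelike infinity. The construction costs two derivatives and no decay. It applies to perturbations that decay at any polynomial rate near the black hole and are merely small, in a scale-invariant norm, in the far region. For vacuum metrics, the residual gauge can be fixed so that the trace of the perturbation is globally quadratic and decays at twice the rate of the metric inside the light cone. Outside the light cone the trace is governed by the flux of radiation, and this flux obstructs the exact trace condition. Together with Hintz's stability theorem, these results give decay in the radiation gauge for nonlinear perturbations of every subextremal Kerr black hole.
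\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $M>0$ and $a\in(-M,M)$. We use ingoing Eddington--Finkelstein coordinates $(v,r,\omega)$ on $\mathcal K^*=\Reals\times(0,\infty)\times\Sphere$ and signature $+---$. With $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$, the Kerr metric $\gB$ has inverse
\begin{equation}\label{eq:Kerr}
-\Sigma\,\gB^{-1}(p,p)=\Delta p_r^2+2p_r\bigl((r^2+a^2)p_v+ap_\phi\bigr)+p_\theta^2+\Bigl(a\sin\theta\,p_v+\frac{p_\phi}{\sin\theta}\Bigr)^2 .
\end{equation}
The ingoing principal null vector $n=-\partial_r$ satisfies
\[
\gB(n,\cdot)=\alpha:=\di v-A,\qquad A:=a\sin^2\theta\,\di\phi ,
\]
and $A$ is a smooth one-form on $\Sphere$. The following gauge was introduced in \cite{ABBM}.

\begin{definition}
A metric $g$ on a subset of $\mathcal K^*$ satisfies the \textbf{radiation gauge condition} if $g(n,\cdot)=\alpha$. Its \textbf{trace} is $\GTr=\gB^{ab}(g-\gB)_{ab}$.
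\end{definition}

In \cite[Theorems 1.3 and 4.1]{ABBM} it is shown that a metric close to $\gB$ on a bounded slab can be put in this gauge on a smaller slab, and that in vacuum the trace can be made quadratically small. The constants depend on the slab, and an unspecified number of derivatives is lost. We prove global versions of both statements. This requires a choice of regions and norms.

\begin{definition}\label{def:norms}
Fix $r_0>0$, $\Lambda\geq1$ and $M_*\geq0$, and set
\begin{gather*}
\varrho=r-r_0+2M_*\log(r/r_0),\qquad u=v-2\varrho,\qquad \lambda=\bigl(r^{-2}+(1+u^2)^{-1}\bigr)^{-1/2},\\
\cU_T=\{v\geq T,\ 0\leq\varrho\leq\Lambda v\},\qquad \cC=\{r=r_0\}.
\end{gather*}
Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation vector fields on $\Sphere$. The letter $Z$ denotes any of
\begin{equation}\label{eq:Z}
S=v\partial_v+b\,\partial_r\quad\bigl(b=\varrho/\varrho'\bigr),\qquad \lambda\partial_r,\qquad \Omega_1,\ \Omega_2,\ \Omega_3 ,
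\end{equation}
and $Z^I$ denotes a product of $|I|$ of them. For a positive function $m$, let
\[
\|F\|_{k,m}=\sum_{|I|\leq k}\sup\frac{|Z^IF|}{m},
\]
where the supremum is over the domain of $F$. Tensors and maps are measured through their components in the coordinates $(v,x)$, $x=r\omega\in\Reals^3$, and $\partial$ denotes derivatives in these coordinates.

A continuous function $w=w(v,r)$ on $\cU_T$, with $0<w\leq1$, is an \textbf{admissible weight} with constant $K$ if
\begin{equation}\label{eq:weight}
w(v_1,r_1)\leq Kw(v,r)\quad\text{when }\frac{v_1}{v},\frac{r_1}{r}\in\Bigl[\frac12,2\Bigr],
\qquad
\int_{r_0}^r w(v,r_1)\frac{\di r_1}{r_1}\leq Kw(v,r).
\end{equation}
\end{definition}

The standard choice is $M_*=M$, for which $u$ is a retarded time, with $r_0$ smaller than the horizon radius. The fields \eqref{eq:Z} generate the usual conormal derivatives. These are $v\partial_v$ and $r\partial_x$ for $\varrho\leq v/4$. For $\varrho\geq v/4$ they are the rotations together with $v\partial_v$ and $(1+u^2)^{1/2}\partial_u$, taken in the coordinates $(u,v)$. Up to a constant factor, $(r/v)^{p}v^{-d}$ is admissible for all $p>0$ and $d\geq0$. When $d=0$, this weight does not decay along outgoing light cones.

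Throughout, $\eps_0$ and $C$ depend only on $k$, $K$ and the fixed parameters $M,a,r_0,\Lambda,M_*$. In particular they do not depend on $T$. Our first result does not use the Einstein equation.

\begin{theorem}[Global enforceability of the radiation gauge condition]\label{thm:global}
Let $k\geq0$ and $K\geq1$. There are $\eps_0,C>0$ with the following property. Let $T\geq1$, let $w$ be admissible on $\cU_T$ with constant $K$, and let $g$ be a smooth metric on $\cU_T$ with
\[
\eps:=\|g-\gB\|_{k+2,w}\leq\eps_0 .
\]
Then there are a set $\cW$, with $\cU_{3T}\subset\cW\subset\cU_T$, and a smooth diffeomorphism $\Upsilon$ of $\cW$ onto a subset of $\mathcal K^*$, such that:
\begin{enumerate}
\item\label{pt:gauge} $\Upsilon_*g$ satisfies the radiation gauge condition on $\Upsilon(\cW)$.
\item\label{pt:estimate} The perturbation $\tilde h=\Upsilon_*g-\gB$ satisfies $\|\tilde h\circ\Upsilon\|_{k,w}+\|\di\Upsilon-I\|_{k,w}\leq C\eps$. In particular,
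\begin{equation}\label{eq:pointwise}
|\partial^j\tilde h|\circ\Upsilon\leq C\eps\,w\,\lambda^{-j}\qquad(0\leq j\leq k).
\end{equation}
\item\label{pt:identity} $\Upsilon$ is the identity on $\cC$, and $|\Upsilon-\id|\leq C\eps rw$.
\end{enumerate}
\end{theorem}

In the radiation gauge the $r$-lines are affinely parameterized null geodesics. We call them, and their preimages under $\Upsilon$, the \textbf{rays}. The next result uses the residual freedom in the values of $\Upsilon$ on $\cC$.

\begin{theorem}[Global trace condition to quadratic order]\label{thm:trace}
In the setting of theorem \ref{thm:global}, assume instead that $\eps:=\|g-\gB\|_{k+6,w}\leq\eps_0$. Then there are $\cW$ and $\Upsilon$ for which points \ref{pt:gauge} and \ref{pt:estimate} hold and for which, if $\Ric(g)=0$, the trace of $\Upsilon_*g$ satisfies
\begin{equation}\label{eq:traceBound}
\|\GTr\circ\Upsilon\|_{k,W}\leq C\eps^2,\qquad W:=w^2\bigl(\log(2+r/\lambda)+\max(-u,0)\bigr).
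\end{equation}
For this bound to hold at a given point, it suffices that $\Ric(g)$ vanish near the segment of the ray joining that point to $\cC$.
\end{theorem}

For $\varrho\leq v/4$ one has $W\approx w^2$, so there the trace decays at twice the rate of the metric. The larger bound for $u<0$ reflects an obstruction. In any radiation gauge, $-g$ and $-\gB$ induce inner products $\gamma$ and $\mathring\gamma$ on the screen $\ker\alpha/\Reals n$. Write $\gamma=\mathring\gamma(I+G)$, so that $\GTr=\tr G$, and let $\sigma$ be the shear of the rays ($\sigma'$ in GHP notation).

\begin{theorem}[Radiation obstructs the exact trace condition]\label{thm:obstruction}
Let $v\geq8M$ and $\omega\in\Sphere$. Let $g$ be a vacuum metric which satisfies the radiation gauge condition near the segment $\{v\}\times[v/8,7v/8]\times\{\omega\}$, with $|G|\leq1/2$ on this segment. Then, with an absolute constant $C$ and the supremum taken over the segment,
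\begin{equation}\label{eq:flux}
\cE(v,\omega):=\int_{v/4}^{3v/4}\Sigma|\sigma|^2\,\di r\leq Cv\sup\bigl(|\GTr|+|G|^2\bigr).
\end{equation}
Thus, in any radiation gauge in which $G=o(v^{-1/2})$ on these segments, $\GTr=o(v^{-1})$ forces $\cE\to0$ as $v\to\infty$.
\end{theorem}

The quantity $\cE$ measures the gravitational radiation emitted in the direction $\omega$; see remark \ref{rmk:flux}. Suppose that $w\approx v^{-1}$ for $r\approx v$ and that $\cE\not\to0$. Then \eqref{eq:traceBound} gives $\GTr=O(v^{-1})$ outside the light cone, and theorem \ref{thm:obstruction} shows that this order is optimal.

In section \ref{s:application} we apply these results to the vacuum spacetimes constructed by Hintz \cite{Hintz}, for all $|a|<M$. On every spatially compact set, there is at late times a radiation gauge with
\[
\tilde h=O(v^{-2-\epsilon_K}),\qquad \GTr=O(v^{-4-2\epsilon_K}),
\]
where $\epsilon_K>0$ is Hintz's exponent. The corresponding statement up to null and spacelike infinity uses conormal bounds in the far region, which we state there as an explicit hypothesis.

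\subsection{Motivation and relation to existing literature}

The conditions $n^ah_{ab}=0$ and $\gB^{ab}h_{ab}=0$ on a linearized metric go back to Chrzanowski \cite{Chrzanowski}, and their consistency was established by Price, Shankar and Whiting \cite{PSW}. In this gauge, \cite{ABBMlinear} proves $r^{-1}t^{-3/2+\epsilon}$ decay for linearized gravity on slowly rotating Kerr, with $t$ a hyperboloidal time, and a conditional result for $|a|<M$. The nonlinear gauge of \cite{ABBM} was designed for the stability problem. A related gauge, based on the outgoing congruence, is studied by Benomio \cite{Benomio}.

Nonlinear stability has since been proved in other gauges. The proof of Klainerman and Szeftel \cite{KS}, with Giorgi \cite{GKS}, was extended to $|a|<M$ by Szeftel \cite{Szeftel}. In \cite{KS} an ingoing principal geodesic structure is used only for bounded $r$, and an outgoing one is used for large $r$. Hintz \cite{Hintz} uses a generalized wave map gauge. To our knowledge, it was not known whether a nonlinear radiation gauge exists globally, that is, whether one ingoing congruence can cross the radiation zone and still remain close to the principal congruence. The present paper answers this for conormal perturbations. It does not give a new proof of stability.

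As in \cite{ABBM}, we obtain the gauge by launching null geodesics from a hypersurface. Three points are different.

First, the rays are launched backwards from the cylinder $\cC$. In flat space, a ray launched forwards from radius $r\approx v$ with an angular error $\delta$ misses its target by about $v\delta$, whereas in the backward direction the congruence expands and the error is not amplified. Normalizing a gauge at the horizon or in the future is familiar from \cite{DHR,DHRT,KS}. As in those works, the gauge is then not determined in advance on the Cauchy hypersurface.

Second, a perturbed ray may be displaced by an unbounded amount, while the metric varies on the unit scale in $u$. We therefore compare perturbed and background rays at equal values of $\varrho/v$, and recover the affine parameter afterwards. With suitable momentum variables, the geodesic equation then contains only well-behaved derivatives of the metric. The role of tangential derivatives is similar to that in Lindblad's treatment of the eikonal equation \cite{Lindblad}.

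Third, the linearized trace condition is solved in \cite{ABBM} by an integration in $v$, which would cost a power of decay. We solve the same equation, due to \cite{PSW}, by inverting the Laplacian on spheres. Only the spherical mean is integrated in $v$, and this is harmless because $\gB$ is stationary.

Theorem \ref{thm:obstruction} rests on the Raychaudhuri equation. In perturbation theory, \cite{PSW,GHZ} show that a source in this equation requires a non-zero trace. The source here is the squared shear, whose integral also drives the nonlinear memory effect \cite{Christodoulou}.

\subsection{Structure of the paper}
Section \ref{s:gauge} constructs the gauge for general data on $\cC$ and proves theorem \ref{thm:global}. Section \ref{s:trace} chooses these data and proves theorems \ref{thm:trace} and \ref{thm:obstruction}. Section \ref{s:application} treats nonlinear perturbations of Kerr and the symmetric hyperbolic system of \cite{ABBM}.

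\section{Imposing the radiation gauge condition globally}\label{s:gauge}

\subsection{Weighted estimates}

We write $F=O_k(m)$ if $\|F\|_{k,m}\leq C$. On $\cU_1$ one has $r\leq Cv$ and $C^{-1}\leq\lambda\leq r$. Moreover $\lambda\approx r$ for $\varrho\leq v/4$, while $\lambda\approx1+|u|$ and $r\approx v$ for $\varrho\geq v/4$. Since $Su=u$, it follows that $\lambda=O_k(\lambda)$ for all $k$.

A \textbf{symbol} is a function that is bounded together with all its derivatives along $v\partial_v$, $r\partial_r$ and the $\Omega_i$. Examples are $r/v$, $b/r$, $b'$, $1/\varrho'$ and the components of $\gB$ and $\gB^{-1}$. Symbols are $O_k(1)$ for all $k$. Set
\[
\vartheta=\varrho/v,\qquad \mu=b/v,\qquad L=S/v=\partial_v+\mu\partial_r .
\]
Then $L\vartheta=0$, and $\mu$ is a symbol which vanishes on $\cC$. Each coordinate derivative $\partial$ is a combination of $\partial_r$, $L$ and $r^{-1}\Omega_i$ with symbol coefficients. Hence $\lambda\partial$ is a combination of the $Z$ with coefficients that are $O_k(1)$.

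We write $\Lin(\cdot)$ and $\Quad(\cdot)$ for a linear and a quadratic form in the listed arguments. The coefficients of these forms may depend smoothly on position and on the unknowns, which range over a small ball. They are bounded together with all derivatives in the unknowns and along the $Z$. Functions on $\Sphere$ are extended to $\Reals^3\setminus\{0\}$ by homogeneity of degree zero.

The conditions \eqref{eq:weight} imply that
\begin{equation}\label{eq:monotone}
w(v,r_1)\leq Cw(v,r)\qquad\text{for }r_1\leq r .
\end{equation}
For $r_1\geq r/2$ this is the first condition, and otherwise one integrates over $[r_1,2r_1]$ in the second. A function on $\cC$ is measured using $v\partial_v$, the $\Omega_i$ and $w(v,r_0)$. By \eqref{eq:monotone}, its $r$-independent extension obeys the same bound on $\cU_T$, up to a constant.

\begin{lemma}[Integration]\label{lem:integration}
Let $\cI F=\int_{r_0}^rF(v,r_1,\omega)\,\di r_1$. If $F=O_k(m)$, then $\cI F=O_k(\cI m+\lambda m)$. In particular, if $F=O_k(w)$, then $\cI(F/r)$ and $r^{-1}\cI F$ are $O_k(w)$. These statements hold separately for each $(v,\omega)$.
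\end{lemma}

\begin{proof}
Since $b(r_0)=0$ and $[\partial_r,S]=b'\partial_r$,
\[
S\cI F=\cI(SF+b'F),\qquad \Omega_i\cI F=\cI\Omega_iF,\qquad \lambda\partial_r\cI F=\lambda F .
\]
A product of the fields $S$ and $\Omega_i$ therefore gives a term bounded by $C\cI m$. Once a factor $\lambda\partial_r$ has acted, the integral disappears and the result is bounded by $C\lambda m$. The particular cases follow from \eqref{eq:weight} and $\lambda\leq r$.
\end{proof}

\begin{lemma}[Composition]\label{lem:composition}
Let $\Gamma=(V,R,\Theta):\cU_{2T}\to\cU_T$ be smooth and satisfy $\vartheta\circ\Gamma=\vartheta$. Suppose that its displacement $\delta=(V/v-1,\Theta-\omega)$ is sufficiently small pointwise. Then composition with $\Gamma$ changes $r$, $\lambda$, $w$ and $W$ by bounded factors, and it changes symbols by $\Lin(\delta)$. Furthermore:
\begin{enumerate}
\item If $j\geq1$, $\delta=O_{j-1}(1)$ and $F=O_j(w)$, then
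\[
\sum_{|I|\leq j}|Z^I(F\circ\Gamma)|\leq Cw\Bigl(1+\sum_{|I|=j}|Z^I\delta|\Bigr).
\]
\item If $\|\delta\|_{j,1}$ is sufficiently small, then $\sum_{|I|\leq j}|Z^I(F\circ\Gamma)|$ and $\sum_{|I|\leq j}|Z^IF|\circ\Gamma$ are pointwise comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $\varrho\circ\Gamma=\varrho V/v$ and $u\circ\Gamma=uV/v$. Hence $R/r$ and $(\lambda\circ\Gamma)/\lambda$ are $1+\Lin(\delta)$, which gives the first statements. In the coordinates $(\log v,\vartheta,\omega)$ one has $S=\partial_{\log v}$ and $\partial_r=(\varrho'/v)\partial_\vartheta$. The chain rule reads
\[
Z(F\circ\Gamma)=(Z\log V)\,(SF)\circ\Gamma+(Z\vartheta)\,(\partial_\vartheta F)\circ\Gamma+\sum_i(\Theta\times Z\Theta)_i\,(\Omega_iF)\circ\Gamma .
\]
The middle term is present only for $Z=\lambda\partial_r$, and it then equals $(1+\Lin(\delta))(\lambda\partial_rF)\circ\Gamma$. Using $\sum_i\omega_i\Omega_i=0$ in the last term, we obtain
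\[
Z(F\circ\Gamma)=(ZF)\circ\Gamma+\sum_{Z'}\Lin(\delta,Z\delta)\,(Z'F)\circ\Gamma ,
\]
where the coefficients of the forms depend on $\delta$ but not on its derivatives. Iterating this identity proves (1), since the derivatives of $\delta$ of order $j$ occur linearly. In case (2), the matrix relating the two sets of first derivatives is close to the identity, so it can be inverted before iterating.
\end{proof}

\subsection{Null geodesics near the principal congruence}

For a vector $Y$ on $\Sphere$, let $Y^h=Y+A(Y)\partial_v$ be its lift to $\ker\alpha$, and let $X_i=\Omega_i^h$. For a covector $p$, set
\[
P=p(\partial_r),\qquad Q=p(L)=1+q,\qquad \pi_i=p(X_i),\qquad \kappa=\pi/r .
\]
The covector $\alpha$ corresponds to $P=q=\pi=0$. Equation \eqref{eq:Kerr} becomes
\begin{equation}\label{eq:H0}
-\tfrac12\gB^{-1}(p,p)=P(Q-\mu P)+\frac{\Delta P^2+2aP\pi_3+|\pi|^2}{2\Sigma}.
\end{equation}
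Consequently the Hamiltonian of $g=\gB+h$ has the form
\[
H:=-\tfrac12g^{-1}(p,p)=PQ+\mathsf B(P,\kappa)+\mathsf h(Q,P,\kappa).
\]
Here $\mathsf B$ and $\mathsf h$ are quadratic forms. The coefficients of $\mathsf B$ are symbols, and those of $\mathsf h$ are $\Lin(h)$. Let $\eta$ be the array consisting of the coefficients of $\mathsf h$ and their derivatives along $rL$ and the $X_i$. These vector fields are combinations of the $Z$ with coefficients $O_k(1)$, so
\begin{equation}\label{eq:eta}
\|\eta\|_{k+1,w}\leq C\|h\|_{k+2,w}
\end{equation}
when the right-hand side is small.

\begin{lemma}[Geodesic equations]\label{lem:geodesic}
Consider an integral curve of $H$ in $\{H=0\}$, with parameter $s$, along which $P,q,\kappa,\eta$ are small. Let $\sN$ denote any expression $\Lin(\eta)+\Quad(q,\kappa)$, and let a dot denote $\di/\di s$. Then $P=\sN$ and
\begin{gather*}
\dot\pi=-\Sigma^{-1}\beta\pi+\sN,\qquad r\dot q=\sN,\\
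\dot v=\mathsf l_1\kappa+\sN,\qquad r\dot\omega=\mathsf l_2\kappa+\sN,\qquad \dot r=1+\Lin(q,\kappa,\eta).
\end{gather*}
Here $\beta_{ij}=\di A(\Omega_i,\Omega_j)$, and $\mathsf l_1,\mathsf l_2$ are matrices of symbols. All coefficients depend on position only through symbols.
\end{lemma}

\begin{proof}
Since $\partial H/\partial P=1$ at $P=q=\kappa=\eta=0$, the equation $H=0$ has a unique small solution $P$, and this solution is $\Lin(\eta)+\Quad(\kappa)$. By \eqref{eq:H0},
\[
H_P=1+\Lin(q,\kappa,\eta),\qquad H_Q=\sN,\qquad H_{\pi_j}=\Sigma^{-1}\pi_j+r^{-1}\sN .
\]
The velocity of the curve is $H_P\partial_r+H_QL+\sum_jH_{\pi_j}X_j$, which gives the equations for $v$, $\omega$ and $r$.

For any vector field $Y$, Hamilton's equations give
\[
\frac{\di}{\di s}p(Y)=-YH-H_P\,p([Y,\partial_r])-H_Q\,p([Y,L])-\sum_jH_{\pi_j}\,p([Y,X_j]),
\]
where $YH$ is computed at fixed $(P,Q,\pi)$. By the definition of $\eta$, both $rLH$ and $X_iH$ are of the form $\sN$. The commutators are
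\begin{align*}
[L,\partial_r]&=-\frac{b'}{v}\partial_r,& [L,X_j]&=\frac{\mu A(\Omega_j)}{v}\partial_r,\\
[X_i,\partial_r]&=0,& [X_i,X_j]&=-\sum_l\epsilon_{ijl}X_l+\beta_{ij}(L-\mu\partial_r).
\end{align*}
For $Y=L$, every commutator term contains the factor $P/v$, so $r\dot q=\sN$. For $Y=X_i$, the products $H_{\pi_j}\pi_l$, $H_{\pi_j}q$ and $H_{\pi_j}P$ are of the form $\sN$, as is the term containing $H_Q$. What remains is $-\sum_j\beta_{ij}H_{\pi_j}=-\Sigma^{-1}(\beta\pi)_i+\sN$.
\end{proof}

\subsection{Proof of theorem \ref{thm:global}}

We allow general values of the new coordinates on the cylinder. \textbf{Cylinder data} consist of a function $f(v)$, a vector field $\zeta=\zeta^v\partial_v+\zeta^\omega$ tangent to $\cC$, and a function $s_0$ on $\cC$, all smooth and defined for $v\geq2T$. They determine the map
\[
\jmath(v,\omega)=(\jmath^v,\jmath^\omega)=\bigl(v+f(v)+\zeta^v,\ \exp_\omega\zeta^\omega\bigr).
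\]
No bound will be required on $f$ itself.

\begin{proposition}\label{prop:gauge}
Let $w$ be admissible, let $g$ be a smooth metric on $\cU_T$, and suppose that
\[
\|g-\gB\|_{k+2,w}+\|f'\|_{k+1,w}+\|\zeta\|_{k+2,w}+\|s_0\|_{k+1,w}\leq\eps\leq\eps_0 .
\]
Then there are maps $\Gamma$ and $\Xi=(\jmath^v,s,\jmath^\omega)$ on $\cU_{2T}$ with the following properties.
\begin{enumerate}
\item $\Gamma$ preserves $\vartheta$, is the identity on $\cC$, and has displacement $O_{k+1}(\eps w)$. It is a diffeomorphism onto a set $\cW$ with $\cU_{3T}\subset\cW\subset\cU_T$.
\item $s=r_0+s_0$ on $\cC$, and $s/r-1$ and $\partial_rs-1$ are $O_{k+1}(\eps w)$.
\item $\Upsilon=\Xi\circ\Gamma^{-1}$ satisfies points \ref{pt:gauge} and \ref{pt:estimate} of theorem \ref{thm:global}.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Launch the rays}
At $(v,r_0,\omega)$, let $p$ be the null covector whose restriction to $T\cC$ is $\jmath^*\alpha$ and for which $P$ is small. Since $L=\partial_v$ on $\cC$, the initial values of $q$ and $\pi$ are the components of $\jmath^*\alpha-\alpha$, and they are $O_{k+1}(\eps w)$. Follow the Hamiltonian flow from this covector, with initial parameter value $s=r_0+s_0$. Denote the position along the curve by $(V,R,\Theta)$.

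As long as lemma \ref{lem:geodesic} applies, $\dot\vartheta=(\varrho'(R)/V)(\dot R-\mu\dot V)>0$. We can therefore parameterize the curve by the number $r$ for which
\[
\frac{\varrho(R)}{V}=\frac{\varrho(r)}{v}.
\]
This defines $\Gamma(v,r,\omega)=(V,R,\Theta)$ and $s(v,r,\omega)$, with
\begin{equation}\label{eq:ds}
\partial_rs=\frac{V\varrho'(r)}{v\varrho'(R)}\,\frac{1}{\dot R-(\mu\circ\Gamma)\dot V}.
\end{equation}
The unknown is
\[
z=\bigl((V-v)/r,\ \Theta-\omega,\ q,\ \pi/r\bigr).
\]
Since $r\leq Cv$, the displacement of $\Gamma$ is $\Lin(z)$. From now on, $\sN$ stands for $\Lin(\eta\circ\Gamma)+\Quad(z)$. By \eqref{eq:ds} and lemmas \ref{lem:composition} and \ref{lem:geodesic}, $\partial_rs=1+\Lin(z,\eta\circ\Gamma)$ and
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_r\pi&=-\Sigma^{-1}\beta\pi+\sN,& \partial_rq&=r^{-1}\sN,\\
\partial_r(V-v)&=\mathsf l_1\pi/r+\sN,\qquad& \partial_r(\Theta-\omega)&=r^{-1}(\mathsf l_2\pi/r+\sN).
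\end{aligned}
\end{equation}
Here $\Sigma,\beta,\mathsf l_1,\mathsf l_2$ are evaluated at $(v,r,\omega)$, and the errors made in doing so are included in $\sN$.

\step{2}{Solve the system}
Let $U(r,\omega)$ solve $\partial_rU=-\Sigma^{-1}\beta U$ with $U(r_0,\omega)=I$. The coefficient and its angular derivatives are $O(r^{-2})$, so by Gr\"onwall's inequality $U$ and $U^{-1}$ are symbols. The first equation gives
\[
\pi=U\bigl(\pi|_{\cC}+\cI(U^{-1}\sN)\bigr),
\]
and the other three are then integrated directly. Fix $(v,\omega)$, and let $|\cdot|_j$ denote the norm $\|\cdot\|_{j,w}$ with the supremum taken only over this $r$-line. Lemma \ref{lem:integration} gives
\begin{equation}\label{eq:linear}
|z|_j\leq C\bigl(\eps+|\sN|_j\bigr),\qquad 0\leq j\leq k+1,
\end{equation}
where $|\sN|_j$ refers to all the source terms in \eqref{eq:system}.

While $z$ is small, $V\geq v/2\geq T$, so the curve stays in $\cU_T$. By \eqref{eq:eta} and $w\leq1$, we have $|\sN|_0\leq C(\eps+|z|_0^2)$. For small $\eps_0$, a continuity argument now shows that the curve exists until $\vartheta=\Lambda$ and that $|z|_0\leq C\eps$. Thus $z$ is a smooth function on $\cU_{2T}$. Each $r$-line is compact, so $|z|_j$ is finite for all $j$.

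Suppose that $1\leq j\leq k+1$ and $|z|_{j-1}\leq C\eps$. When $j$ derivatives are applied to $\sN$, the derivatives of $z$ of order $j$ occur linearly. Their coefficients contain a factor $z$, $\eta\circ\Gamma$ or $(Z\eta)\circ\Gamma$. By lemma \ref{lem:composition}(1) and \eqref{eq:eta}, it follows that $|\sN|_j\leq C\eps(1+|z|_j)$. The last term can be absorbed in \eqref{eq:linear}. By induction,
\begin{equation}\label{eq:z}
z=O_{k+1}(\eps w),\qquad \eta\circ\Gamma=O_{k+1}(\eps w).
\end{equation}
Hence $\partial_rs-1=O_{k+1}(\eps w)$, and (2) follows from lemma \ref{lem:integration}.

\step{3}{The maps are diffeomorphisms}
On each level set of $\vartheta$, the map $\Gamma$ is a map $[\log2T,\infty)\times\Sphere\to\Reals\times\Sphere$ in the variables $(\log v,\omega)$. By \eqref{eq:z}, it is within $C\eps$ of the identity in $C^1$ for the product metric. It is therefore an embedding, and its image contains $[\log3T,\infty)\times\Sphere$. Since $\Gamma$ preserves $\vartheta$, this proves (1).

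The functions $f$ and $\zeta$ have Lipschitz constants at most $C\eps$, so $\jmath$ is an embedding. Since $\partial_rs>0$, so is $\Xi$.

\step{4}{The gauge condition holds}
Let $\hat\Gamma=(\Gamma,p)$ be the lift of $\Gamma$ to $\{H=0\}$. Let $\theta_{\rm can}$ be the canonical one-form and $X_H$ the Hamiltonian vector field. Then $\hat\Gamma_*\partial_r=(\partial_rs)X_H$, while $\theta_{\rm can}(X_H)=2H$ and $\iota_{X_H}\di\theta_{\rm can}=-\di H$. Both $H$ and $\di H$ pull back to zero under $\hat\Gamma$. By Cartan's formula, $\hat\Gamma^*\theta_{\rm can}=\Gamma^*p$ has no $\di r$ component and is independent of $r$. Its value on $\cC$ then gives
\[
\Gamma^*p=\jmath^*\alpha=\Xi^*\alpha .
\]
The velocity of the curves is $-g^{-1}p$, and $\Upsilon$ maps this velocity to $\partial_r=-n$. Hence $(\Upsilon_*g)(n,\cdot)=\Upsilon_*p=\alpha$.

\step{5}{Estimate the metric}
In the coordinates $(v,x)$, we have $\Gamma-\id=r\Lin(z)=O_{k+1}(\eps rw)$. Its derivatives along $L$ and $r^{-1}\Omega_i$ are therefore $O_k(\eps w)$. Its derivative along $\partial_r$ is $\Lin(z,\eta\circ\Gamma)$, by \eqref{eq:system} and $\partial_rR=\dot R\,\partial_rs$. Thus $\di\Gamma=I+O_k(\eps w)$.

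In the same way, (2) shows that $\Xi-\id-f\partial_v=O_{k+1}(\eps rw)$ and $\di\Xi=I+O_k(\eps w)$. The components of $\gB$ are symbols independent of $v$, so $\gB\circ\Gamma-\gB$ and $\gB\circ\Xi-\gB$ are $O_k(\eps w)$. By lemma \ref{lem:composition}, so is $h\circ\Gamma$. Therefore
\[
\tilde h\circ\Xi=(\di\Gamma\,\di\Xi^{-1})^{\top}(g\circ\Gamma)(\di\Gamma\,\di\Xi^{-1})-\gB\circ\Xi=O_k(\eps w).
\]
Lemma \ref{lem:composition}(2) transfers this bound, and the bound on $\di\Xi\,\di\Gamma^{-1}-I$, to $\cW$. Finally, \eqref{eq:pointwise} follows by the chain rule, since $\lambda\partial$ is a combination of the $Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:global}]
Apply proposition \ref{prop:gauge} with $f=\zeta=s_0=0$. Point \ref{pt:identity} follows from the bounds on $\Gamma-\id$ and $\Xi-\id$ in step 5.
\end{proof}

\section{Imposing the trace condition}\label{s:trace}

\subsection{The Raychaudhuri equation}

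In this subsection $g$ is in the radiation gauge, and a prime denotes $\partial_r$. Set $c=a\cos\theta$, so that $\Sigma=r^2+c^2$. The lift $Y\mapsto Y^h$ identifies the screen with $T\Sphere$. By \eqref{eq:H0}, $\mathring\gamma$ is $\Sigma$ times the round metric. Let $\varphi^2$ be the ratio of the area form of $\gamma$ to the round area form $\mathrm{vol}$, and define
\[
y=\Sigma^{-1/2}\varphi,\qquad \psi=y-1,\qquad \cA=(\varphi')^2+c^2\varphi^{-2},\qquad \cB=\varphi\varphi' .
\]
For the Kerr metric, $y=\cA=1$ and $\cB=r$. In general,
\begin{equation}\label{eq:algebra}
y^4=\det(I+G)=1+\GTr+\det G,\qquad \varphi^2\cA=\cB^2+c^2 .
\end{equation}

\begin{lemma}\label{lem:Raychaudhuri}
The quantity $|\sigma|^2$ is a quadratic form in $G'$ with coefficients smooth in $G$. Where $\Ric(n,n)=0$,
\begin{gather}
\cA'=-2\cB|\sigma|^2,\qquad (\varphi^2)''=2\cA-2|\sigma|^2\varphi^2,\label{eq:A}\\
(\Sigma y')'+c^2\Sigma^{-1}(y-y^{-3})=-\Sigma|\sigma|^2y .\label{eq:y}
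\end{gather}
\end{lemma}

\begin{proof}
We have $-g(\partial_r,\cdot)=\alpha$ and $\di\alpha=-2c\,\mathrm{vol}$. Since $\partial_r$ is null and $\iota_{\partial_r}\di\alpha=0$, it follows that $\nabla_{\partial_r}\partial_r=0$. The endomorphism $BY=\nabla_Y\partial_r$ of the screen satisfies $\gamma(B\cdot,\cdot)=\frac12\gamma'-c\,\mathrm{vol}$. Its trace is therefore $2\varphi'/\varphi$, and its antisymmetric part is $c\varphi^{-2}$ times a rotation by a right angle. Its trace-free symmetric part $\hat B$ is the trace-free part of $\frac12(I+G)^{-1}G'$, and $|\sigma|^2=\frac12\tr\hat B^2$.

In a parallel frame, $B'+B^2+\mathcal R=0$, where $\mathcal R$ is the tidal curvature and $\tr\mathcal R=\Ric(n,n)$. The trace of this equation is
\[
\varphi''=c^2\varphi^{-3}-|\sigma|^2\varphi ,
\]
which gives \eqref{eq:A}. Since $(\Sigma^{1/2})''=c^2\Sigma^{-3/2}$, it also gives \eqref{eq:y}.
\end{proof}

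\subsection{The linearized residual gauge}

Consider the gauge constructed in proposition \ref{prop:gauge}. Changing $s_0$ only shifts the affine parameter on each ray. Hence $\cA$ and $\cB$, regarded as functions on $\cW$, do not depend on $s_0$.

On $\cC$, the tangent to the rays is determined by $h$ and the first jet of $\jmath$. The screen is represented there by $\ker\jmath^*\alpha\subset T\cC$, so $B$ involves only derivatives of this tangent along $\cC$, together with the Christoffel symbols. It follows that $\cA|_\cC$ and $\cB|_\cC$ are smooth functions of $\omega$ and of
\[
\mathsf j=(h,\partial h,f',f'',\zeta,\partial\zeta,\partial^2\zeta).
\]
Neither $v$ nor $f$ appears explicitly, because $\gB$ and $\alpha$ are invariant under translations in $v$. By Taylor's theorem,
\begin{equation}\label{eq:Taylor}
\cA|_\cC=1+\ell_1(h)+\ell_2(f,\zeta)+\Quad(\mathsf j),\qquad \cB|_\cC=r_0+\Lin(\mathsf j),
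\end{equation}
where $\ell_1$ and $\ell_2$ are linear, and $\ell_1$ is of first order with coefficients independent of $v$.

The formula for $\ell_2$ in the next proof is the residual gauge equation of \cite{PSW}; see also \cite[Section 4.1]{ABBM}. We derive it in the form needed here.

\begin{lemma}\label{lem:residual}
If $j\geq1$ and $e=O_j(\eps w)$ is a smooth function on $\cC$, there are $f$ and $\zeta$ such that $\ell_2(f,\zeta)=-e$, $f'=O_j(\eps w)$ and $\zeta=O_{j-1}(\eps w)$.
\end{lemma}

\begin{proof}
To compute $\ell_2$, take $g=\gB$ and the cylinder data $(tf,t\zeta,0)$. On any compact set, the rays define a gauge $\Upsilon_t$ for small $t$, with $\Upsilon_0=\id$. The vector field $\xi=\partial_t\Upsilon_t|_{t=0}$ is thus defined for all $r\geq r_0$. It equals $f\partial_v+\zeta$ on $\cC$ and satisfies $(\Lie_\xi\gB)(n,\cdot)=0$, that is,
\begin{equation}\label{eq:xi}
\partial_r\xi=\gB^{-1}\Lie_\xi\alpha .
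\end{equation}
Write $\xi=F\partial_v+Y^h+\xi^r\partial_r$, so that $F=\alpha(\xi)$. Applying $\alpha$ to \eqref{eq:xi} gives $\partial_rF=-\partial_rF$, so $F=F(v,\omega)$.

Let $J$ be the rotation of $T\Sphere$ by a right angle, with $\iota_Y\mathrm{vol}=(JY)^\flat$. Let $\nabla_hF=\nabla F+F_v\,a\partial_\phi$, where $\nabla$ is the round gradient. Cartan's formula gives $\Lie_\xi\alpha=F_v\alpha+(\nabla_hF-2cJY)^\flat$. By \eqref{eq:H0}, equation \eqref{eq:xi} becomes
\[
\partial_rY=-\Sigma^{-1}(\nabla_hF-2cJY),\qquad \partial_r\xi^r=-F_v+A(\partial_rY).
\]
The general solution is parameterized by a tangent field $Y_\infty(v,\omega)$ on $\Sphere$:
\begin{equation}\label{eq:Y}
Y=(r+cJ)^{-1}\bigl((r-cJ)Y_\infty+\nabla_hF\bigr),\qquad \xi^r=-F_v\,r+O(1).
\end{equation}

In a radiation gauge, the volume form is $\varphi^2\,\di v\,\di r\,\mathrm{vol}$. Hence $\partial_t\varphi^2|_{t=0}=-\Sigma\dv\xi$, where
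\[
\dv\xi=\partial_v\bigl(F+A(Y)\bigr)+\dv_{\Sphere}Y+\partial_r\xi^r+\Sigma^{-1}\bigl(2r\xi^r+Y(c^2)\bigr).
\]
On the other hand, $|\sigma|^2=O(t^2)$. By \eqref{eq:A}, $\partial_t\cA|_{t=0}$ is independent of $r$, and so equals $\ell_2$, and $\partial_t\varphi^2|_{t=0}=\ell_2r^2+O(r)$. Letting $r\to\infty$, we find
\begin{equation}\label{eq:l2}
\ell_2=2F_v-\dv_{\Sphere}Y_\infty-\partial_vA(Y_\infty).
\end{equation}

Let $\bar e(v)$ be the spherical mean of $e$, and choose
\[
Y_\infty=\nabla\Delta_{\Sphere}^{-1}(e-\bar e),\qquad f=-\frac12\int_{2T}^v\bar e,\qquad F=f+\frac12A(Y_\infty).
\]
Define $\zeta^\omega$ to be the value of $Y$ in \eqref{eq:Y} at $r=r_0$, and let $\zeta^v=\frac12A(Y_\infty)+A(\zeta^\omega)$. Then $\xi=f\partial_v+\zeta$ on $\cC$, and \eqref{eq:l2} gives $\ell_2=-e$.

The operator $\nabla\Delta_{\Sphere}^{-1}$ has an integrable kernel, so it is bounded on $L^\infty$. It also commutes with $v\partial_v$ and with rotations. Therefore $Y_\infty$ and $f'$ are $O_j(\eps w)$. Since $\nabla_hF$ contains $f$ only through $f'$, it follows that $\zeta=O_{j-1}(\eps w)$.
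\end{proof}

\subsection{Proof of theorem \ref{thm:trace}}

\begin{proof}
\step{1}{Choose the cylinder data}
Apply lemma \ref{lem:residual} to $e=\ell_1(h)=O_{k+5}(\eps w)$. This gives $f'=O_{k+5}(\eps w)$ and $\zeta=O_{k+4}(\eps w)$, so that $\mathsf j=O_{k+2}(\eps w)$. Set $s_0=\cB|_\cC-r_0$, which is $O_{k+2}(\eps w)$ by \eqref{eq:Taylor}. Proposition \ref{prop:gauge} now applies with $k+1$ in place of $k$, and it gives points \ref{pt:gauge} and \ref{pt:estimate}.

For the rest of the proof, we pull all quantities back to $\cU_{2T}$ by $\Xi$. The radial coordinate of the gauge is then $s$. Accordingly $\Sigma=s^2+c^2$, where $c$ is constant along rays, and a prime denotes $\partial_s=(\partial_rs)^{-1}\partial_r$. By the proposition and lemma \ref{lem:Raychaudhuri},
\begin{equation}\label{eq:apriori}
G,\ \psi=O_{k+1}(\eps w),\qquad |\sigma|^2=O_k(\eps^2w^2\lambda^{-2}).
\end{equation}
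On $\cC$ we have arranged that $\cB=s$ and $\cA=1+O_{k+2}(\eps^2w^2)$. By \eqref{eq:algebra}, it follows that $y=\cA^{-1/2}$ and $y'/y=s(\cA-1)/\Sigma$ there. Thus
\begin{equation}\label{eq:psiData}
\psi|_\cC,\ \psi'|_\cC=O_k(\eps^2w^2).
\end{equation}

\step{2}{Integrate the Raychaudhuri equation}
Equation \eqref{eq:y} can be written as
\[
(\Sigma\psi')'+\frac{4c^2}{\Sigma}\psi=\mathsf F:=-\Sigma|\sigma|^2y+\frac{c^2}{\Sigma}\bigl(y^{-3}-y+4\psi\bigr).
\]
The last bracket is $\Quad(\psi)$. The homogeneous equation has the positive solution $s/\Sigma$, and so the equation factors:
\begin{equation}\label{eq:factor}
\Bigl(\frac{s^2}{\Sigma}\Bigl(\frac{\Sigma\psi}{s}\Bigr)'\Bigr)'=\frac{s}{\Sigma}\mathsf F .
\end{equation}
By \eqref{eq:apriori}, the right-hand side is $O_k(\eps^2m_0)$ with $m_0=rw^2\lambda^{-2}$. The functions $s/r$, $s^2/\Sigma$, $\partial_rs$ and their reciprocals are $O_k(1)$.

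Let $\lambda_+=\lambda$ for $u\geq0$ and $\lambda_+=1$ for $u<0$, and set $m_1=rw^2/\lambda_+$. We claim that
\begin{equation}\label{eq:weights}
\cI m_0+\lambda m_0\leq Cm_1,\qquad \cI m_1+\lambda m_1\leq CrW .
\end{equation}
For $\varrho\leq v/4$ we have $\lambda_+=\lambda\approx r$, and both bounds follow from \eqref{eq:weight} and \eqref{eq:monotone}. On the part of an $r$-line where $\varrho\geq v/4$, the functions $r$ and $w$ are constant up to bounded factors, and $|\di r|\approx|\di u|$. There the bounds follow from
\[
\int_u^{v/2}\frac{\di u_1}{1+u_1^2}\leq\frac{C}{\lambda_+},\qquad
\int_u^{v/2}\frac{\di u_1}{1+\max(u_1,0)}\leq C\bigl(\log(2+r/\lambda)+\max(-u,0)\bigr).
\]

Now integrate \eqref{eq:factor} twice, using lemma \ref{lem:integration}, \eqref{eq:psiData} and \eqref{eq:weights}. This gives $\Sigma\psi/s=O_k(\eps^2rW)$, and hence $\psi=O_k(\eps^2W)$. By \eqref{eq:algebra} and \eqref{eq:apriori},
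\[
\GTr=4\psi+O_k(\eps^2w^2)=O_k(\eps^2W).
\]
Lemma \ref{lem:composition}(2) transfers this bound to $\cW$. The Einstein equation and its derivatives were used only along the ray between $\cC$ and the point considered, which proves the last statement.
\end{proof}

\begin{remark}
Carrying out the two integrations in \eqref{eq:factor} gives the leading term of the trace in this gauge:
\begin{equation}\label{eq:formula}
\GTr(s)=-\frac{4}{s^2+c^2}\int_{r_0+s_0}^{s}(s-s_1)(ss_1+c^2)\,(y|\sigma|^2)(s_1)\,\di s_1+O(\eps^2w^2).
\end{equation}
The integrand is nonnegative, so the contributions from different parts of a wave cannot cancel.
\end{remark}

\subsection{Proof of theorem \ref{thm:obstruction}}

\begin{proof}
Since $|G|\leq1/2$, equation \eqref{eq:algebra} shows that $y$ is bounded above and below by positive constants and that $|\psi|\leq C(|\GTr|+|G|^2)$. Let $\chi\geq0$ be supported in $(v/8,7v/8)$, with $\chi=1$ on $[v/4,3v/4]$ and $|\chi^{(j)}|\leq Cv^{-j}$ for $j\leq2$. Multiplying \eqref{eq:y} by $\chi$ and integrating by parts twice gives
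\[
\int\chi\,\Sigma|\sigma|^2y\,\di r=-\int(\Sigma\chi')'\psi\,\di r-\int\chi\,\frac{c^2}{\Sigma}(y-y^{-3})\,\di r .
\]
Here $|(\Sigma\chi')'|\leq C$, $c^2/\Sigma\leq1$ and $|y-y^{-3}|\leq C|\psi|$. The right-hand side is therefore at most $Cv\sup|\psi|$, which proves \eqref{eq:flux}.
\end{proof}

\begin{remark}[The meaning of $\cE$]\label{rmk:flux}
In a parallel frame, the trace-free symmetric part of $B'+B^2+\mathcal R=0$ is $(\varphi^2\hat B)'=-\varphi^2\mathcal R$, and in vacuum the components of $\mathcal R$ are those of the Weyl scalar $\Psi_4$. For a test function $\chi$ supported in $(v/4,3v/4)$, integration by parts gives
\[
\Bigl|\int\chi\,\frac{\varphi^2}{v}\,\Psi_4\,\di r\Bigr|\leq C\|\chi'\|_{L^2}\,\cE^{1/2}.
\]
Since $\varphi^2/v\approx r$, the condition $\cE\to0$ forces the radiation field of $\Psi_4$ to vanish in the sense of distributions. If $G$ has a Bondi expansion with news $N_{AB}$, then $\Sigma|\sigma|^2\,\di r$ is to leading order $\frac14N_{AB}N^{AB}|\di u|$, which is $8\pi$ times the radiated energy per unit solid angle.
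\end{remark}

\section{Nonlinear perturbations of Kerr}\label{s:application}

\subsection{Decay in the radiation gauge}

We use the following result. In it, $\tilde t$ is a horizon-crossing time function which equals the Boyer--Lindquist time for large $r$, and $x$ denotes the associated Cartesian coordinates.

\begin{theorem}[Hintz {\cite[Theorem 1.1]{Hintz}}]\label{thm:Hintz}
Let $(M_0,a_0)$ be subextremal. Consider smooth vacuum initial data on $\{\tilde t=0,\ r\geq M_0\}$ which agree with the corresponding Kerr data outside a compact set and are sufficiently close to them in $H^d$, for $d$ large. Then there are a nearby subextremal Kerr metric $\gB$ and $\epsilon_K>0$ such that the maximal development contains a region isometric to $(\mathcal D,g)$, where $\mathcal D=\{\tilde t\geq0,\ r\geq M_0\}$ and:
\begin{enumerate}
\item On spatially compact sets, $g-\gB$ and its finite-order derivatives along $(1+\tilde t)\partial_{\tilde t}$ and $\partial_x$ are $O((1+\tilde t)^{-2-\epsilon_K})$.
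\item $g-\gB$ is $O(r^{-1}(r/\tilde t)^{2+\epsilon_K})$ for $r/\tilde t\leq\frac14$, is $O(\tilde t^{-1}\log\tilde t)$ for $\frac14\leq r/\tilde t\leq\frac34$, and is $O(r^{-1})$ for $r/\tilde t\geq\frac34$.
\end{enumerate}
\end{theorem}

The same conclusions are obtained in \cite{Hintz} for a larger class of partially polyhomogeneous data, and what follows applies equally to that class.

We reverse the sign of the metric and pass to the ingoing coordinates of the final Kerr metric. Then $v=\tilde t+\mathsf f(r)$, where $\mathsf f'$ is a positive symbol tending to $1$. Take $r_0=M_0$, which is smaller than the horizon radius, and $\Lambda=2$. After adding a constant to $v$, we have $\mathcal D\subset\cU_3$. All the rates in theorem \ref{thm:Hintz} are bounded by a multiple of
\[
w_H=r^{-1}(r/v)^{2+\epsilon_K}\log(2+r).
\]
Let $W_H$ be the weight in \eqref{eq:traceBound} built from $w_H$.

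\begin{corollary}\label{cor:stability}
Let $(\mathcal D,g)$ be as in theorem \ref{thm:Hintz}, and let $k\geq0$. In this statement, $T$ and $C$ may depend on the solution.
\begin{enumerate}
\item For every $r_1>M_0$, there are $T$ and a diffeomorphism $\Upsilon$, defined on $\{v\geq T,\ M_0\leq r\leq r_1\}$, such that $\Upsilon_*g$ satisfies the radiation gauge condition and
\[
|\partial^j\tilde h|\leq Cv^{-2-\epsilon_K},\qquad |\partial^j\GTr|\leq Cv^{-4-2\epsilon_K}\qquad(j\leq k).
\]
\item Assume in addition that, for some choice of $M_*$,
\begin{equation}\label{eq:conormal}
\|g-\gB\|_{k+6,w_H}<\infty\quad\text{on }\mathcal D .
\end{equation}
Then there is a single diffeomorphism $\Upsilon$, defined on all of $\mathcal D$ outside a bounded set, such that $\Upsilon_*g$ satisfies the radiation gauge condition and
\[
|\partial^j\tilde h|\circ\Upsilon\leq Cw_H\lambda^{-j},\qquad |\partial^j\GTr|\circ\Upsilon\leq CW_H\lambda^{-j}\qquad(j\leq k).
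\]
If the norm in \eqref{eq:conormal} is sufficiently small, then $\Upsilon$ is defined on all of $\mathcal D$.
\end{enumerate}
\end{corollary}

Part (1) uses only theorem \ref{thm:Hintz} as quoted. Condition \eqref{eq:conormal} says that the rates in the far region persist under conormal differentiation. It is not contained in the quoted statement and we do not derive it here, so it is a hypothesis of part (2).

\begin{proof}
Let $\nu_T=\sup_{\cU_T}w_H$, which is at most $CT^{-1}\log(2+T)$. The weight $w=w_H/\nu_T$ is admissible on $\cU_T$ with a constant independent of $T$, and $\|\cdot\|_{k+6,w}=\nu_T\|\cdot\|_{k+6,w_H}$ on $\cU_T$. Hence any perturbation with finite $\|\cdot\|_{k+6,w_H}$ norm satisfies the hypothesis of theorem \ref{thm:trace} once $T$ is large.

For (1), apply this observation to $\chi(r)h$, where $h=g-\gB$ and $\chi$ is a cutoff with bounded support which equals $1$ for $r\leq2r_1$. The norm is finite by theorem \ref{thm:Hintz}(1). Since $r$ is monotone along rays, the segment joining a point with $r\leq r_1$ to $\cC$ lies in the region where the metric is vacuum. For $r\leq r_1$ and large $v$, we have $w_H\approx v^{-2-\epsilon_K}$ and $W_H\approx w_H^2$. Also $v\circ\Upsilon\approx v$, since $f'$ is small. This proves (1).

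For (2), we first extend $h$ to $\cU_1$. For a sufficiently small $c_0>0$, the region $\cU_1\cap\{\tilde t\leq c_0r\}$ has $\lambda\approx r\approx v$. In this region the $Z$ are therefore equivalent to the coordinate derivatives in $(\tilde t/r,\log r,\omega)$, and $w_H$ is comparable to a function of $r$. Seeley's extension operator \cite{Seeley} in the variable $\tilde t/r$, using only values with $0\leq\tilde t/r\leq c_0$, thus gives a smooth extension whose norm is at most a constant times that in \eqref{eq:conormal}.

Apply theorem \ref{thm:trace} to the extension. Take $T$ large in general, and $T=1$ if the norm is small. The set $\mathcal D\setminus\cU_{3T}$ is bounded in the first case and empty in the second. Finally, $n\tilde t=\mathsf f'$ is bounded below by a positive constant, and the rays have tangent $\Upsilon^*n=n+O(\eps)$. So $\tilde t$ increases along each ray in the direction of $\cC$. The segment joining a point of $\mathcal D$ to $\cC$ therefore stays in $\mathcal D$, where $g$ is vacuum. This gives the trace bound in the interior of $\mathcal D$, and by continuity on its boundary.
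\end{proof}

\subsection{The frame gauge and the symmetric hyperbolic system}

The symmetric hyperbolic system of \cite[Theorem 1.4]{ABBM} requires a frame gauge in addition to the radiation gauge. This is a null tetrad $(l,n,m,\bar m)$ for the metric whose spin coefficients $\epsilon'$ and $\tau$ equal their Kerr values \cite[Section 3]{ABBM}. It can be imposed on the whole of the region constructed above.

Indeed, since $\nabla_nn=0$, both $\epsilon'$ and its Kerr value are imaginary. A spin rotation $m\mapsto e^{i\nu}m$ changes $\epsilon'$ by $-\frac i2n(\nu)$, so the first condition is solved by integrating along rays. A null rotation $m\mapsto m+\varsigma n$ leaves $\epsilon'$ unchanged and changes $\tau$ by $-n(\varsigma)-2\epsilon'\varsigma$, so the second condition is a linear equation along rays. With zero data on $\Upsilon(\cC)$, both equations have unique solutions on each entire ray. By uniqueness, the solutions obtained from different local background tetrads patch together as weighted scalars.

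Consequently, every vacuum metric as in theorem \ref{thm:global} determines a solution of the system of \cite{ABBM} on all of $\Upsilon(\cW)$. Under the corresponding hypotheses, the same holds on the regions in corollary \ref{cor:stability}.

\begin{thebibliography}{99}

\bibitem{ABBMlinear} L.~Andersson, T.~B\"ackdahl, P.~Blue and S.~Ma, \emph{Stability for linearized gravity on the Kerr spacetime}, arXiv:1903.03859.

\bibitem{ABBM} L.~Andersson, T.~B\"ackdahl, P.~Blue and S.~Ma, \emph{Nonlinear radiation gauge for near Kerr spacetimes}, arXiv:2108.03148.

\bibitem{Benomio} G.~Benomio, \emph{A new gauge for gravitational perturbations of Kerr spacetimes I: The linearised theory}, arXiv:2211.00602.

\bibitem{Christodoulou} D.~Christodoulou, \emph{Nonlinear nature of gravitation and gravitational-wave experiments}, Phys. Rev. Lett. \textbf{67} (1991), 1486--1489.

\bibitem{Chrzanowski} P.~L.~Chrzanowski, \emph{Vector potential and metric perturbations of a rotating black hole}, Phys. Rev. D \textbf{11} (1975), 2042--2062.

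\bibitem{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{The linear stability of the Schwarzschild solution to gravitational perturbations}, Acta Math. \textbf{222} (2019), 1--214.

\bibitem{DHRT} M.~Dafermos, G.~Holzegel, I.~Rodnianski and M.~Taylor, \emph{The non-linear stability of the Schwarzschild family of black holes}, arXiv:2104.08222.

\bibitem{GKS} E.~Giorgi, S.~Klainerman and J.~Szeftel, \emph{Wave equations estimates and the nonlinear stability of slowly rotating Kerr black holes}, arXiv:2205.14808.

\bibitem{GHZ} S.~R.~Green, S.~Hollands and P.~Zimmerman, \emph{Teukolsky formalism for nonlinear Kerr perturbations}, arXiv:1908.09095.

\bibitem{Hintz} P.~Hintz, \emph{Nonlinear stability of subextremal Kerr black holes}, arXiv:2606.28253.

\bibitem{KS} S.~Klainerman and J.~Szeftel, \emph{Kerr stability for small angular momentum}, Pure Appl. Math. Q. \textbf{19} (2023), 791--1678.

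\bibitem{Lindblad} H.~Lindblad, \emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. \textbf{353} (2017), 135--184.

\bibitem{PSW} L.~R.~Price, K.~Shankar and B.~F.~Whiting, \emph{On the existence of radiation gauges in Petrov type II spacetimes}, Class. Quantum Grav. \textbf{24} (2007), 2367--2388.

\bibitem{Seeley} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Szeftel} J.~Szeftel, \emph{Kerr stability in the full subextremal range}, arXiv:2609.40068.

\end{thebibliography}

\end{document}
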